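# A LEVEL-BY-LEVEL CONSTRUCTION OF STRONGLY EQUIVALENT NONISOMORPHIC MODELS FOR THEORIES WITH DOP

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a simpler proof of the strong nonstructure theorem of Hyttinen and Shelah for stable theories with dop. The models are built one level of a tree at a time, and only textbook results are assumed.

## 1. Introduction and basic definitions

One way to show that a class of models has no structure theory is to find in it a model which no Ehrenfeucht–Fraïssé game of a given kind characterizes up to isomorphism. See [HT] for background. Our subject is the following result of this kind, Theorem 1.1 of [HS]. The terms are explained in Definitions 1.2 and 1.3.

**1.1 Theorem.** *Suppose that $T$ is stable and has dop, that $\kappa=cf(\kappa)=\lambda(T)+\kappa^{<\kappa(T)}\ge\omega_1$, that $\lambda=\lambda^{<\lambda}>\kappa^+$, and that $\mu^\kappa<\lambda$ whenever $\mu<\lambda$. Then $T$ has an $F^a_\kappa$-saturated model $M_0$ of power $\lambda$ with the following property. For each $\lambda^+,\lambda$-tree $t$, some $F^a_\kappa$-saturated model $M_1$ of power $\lambda$ satisfies $M_0\equiv^\lambda_t M_1$ and $M_0\not\cong M_1$.*

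Hyttinen and Tuuri [HT] treated countable superstable theories with Ehrenfeucht–Mostowski models. For the general case we know only the proof in [HS], whose construction was later adapted in [Mo]. That proof takes two equivalent trees from [HT], codes each in a skeleton, and forms a primary model over the whole skeleton. For equivalence, the two constructions must then be aligned by means of a longer game. For nonisomorphism, families of primary submodels are matched on the two sides and analysed by a series of forking computations.

We take a primary model after each level of the tree instead. An isomorphism between initial levels then lifts to the models by a direct recursion, and nothing has to be aligned. The proof of nonisomorphism takes place in $M_1$ alone, and one statement about closed sets, Lemma 2.3(ii), replaces the matched submodels and the computations. We use no result of [HS] or [HT]; in particular, the trees are constructed here.

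Several ideas are borrowed. Coding a relation by dimensions comes from [Sh] X §2, and Lemma 2.1 is essentially [Sh] X 2.4. The trees are a variant of those behind [HT] Theorem 3.4, where, as far as we know, the device of changing branch only finitely often originates. Closed sets come from Ressayre's uniqueness proof and [Sh] IV §3, and their independence is a form of generalized symmetry (compare [Va] §5). The plan of Chapter 4 is that of [HS] Lemmas 4.4–4.6: find one edge between two members of a $\Delta$-system and transfer it to all pairs.

**1.2 Definition.** A *$\lambda^+,\lambda$-tree* is a tree with one root and no chain of power $\lambda$, in which each node has at most $\lambda$ immediate successors and each node of limit height is determined by its predecessors. Since $\lambda^{<\lambda}=\lambda$, such a tree has power at most $\lambda$.

**1.3 Definition.** In each round of the game $G^\lambda_t(M_0,M_1)$, player $\forall$ picks a node of $t$ above all his earlier nodes, and a sequence of fewer than $\lambda$ elements of one model. Player $\exists$ answers with a sequence of the same length from the other model. The correspondence built so far must be a partial isomorphism. The first player who cannot move loses. We write $M_0\equiv^\lambda_tM_1$ when $\exists$ has a winning strategy.

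The hypotheses of Theorem 1.1 are in force from now on. Thus $\lambda$ is regular, $2^\kappa<\lambda$, and $T$ is $\kappa$-stable. In particular there are at most $\kappa$ inequivalent formulas, so we may assume $|T|\le\kappa$. Then $\kappa^+$-saturated models are $F^a_\kappa$-saturated. Let $\theta=\kappa_r(T)$ be the least regular cardinal $\ge\kappa(T)$; we have $\kappa^{<\theta}=\kappa$.

We work in a monster model and use the basic rules of forking freely. *Small* means of power at most $\kappa$, and $XY$ stands for $X\cup Y$. If $r$ is stationary, $r|X$ is its nonforking extension to $X$, and $r\perp X$ means that $r$ is orthogonal to all strong types over $X$.

A type is *isolated* if it follows from its restriction to a small set. A *construction* over $X$ is a sequence $(a_\nu)$ with each $tp(a_\nu/Xa_{<\nu})$ isolated. The $a_\nu$ may be small tuples, since these can be split into elements. A *primary* model over $X$ is a $\kappa^+$-saturated model consisting of $X$ and a construction over $X$. These are the $F^s_{\kappa^+}$-notions of [Sh].

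**1.4 Theorem.** ([Sh])

*(i) Over any set of power $\le\lambda$ there is a primary model of power $\le\lambda$. An elementary bijection between two sets extends to an isomorphism between any primary models over them.*

*(ii) Let $N$ consist of $X$ and a construction over $X$. Let $Y$ be a subsequence of the construction such that the isolating set of each term of $Y$ is covered by $X$ and earlier terms of $Y$. Then every finite tuple from $N$ has an isolated type over $XY$.*

*(iii) If $N\subseteq X$ is a $\kappa^+$-saturated model, $E\downarrow_NX$ and $tp(a/X)$ is isolated, then $E\downarrow_NXa$.*

*(iv) Two nonorthogonal types over a $\kappa^+$-saturated model have realizations which are dependent over it.*

*(v) If $r$ is a stationary type over $D\supseteq C$, $r\perp C$ and $Y\downarrow_CD$, then $r\perp Y$.*

*(vi) Let a family of small tuples be independent over $X$, and let $Z$ be a set. After deleting at most $|Z|+\kappa$ members, the union of the family is independent from $Z$ over $X$.*

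**Proof.** See [Sh] IV §§2–3 for (i) and (ii), Chapter V for (iii) and (iv), and X §1 for (v). Item (vi) follows from the local character of forking. $\square$

## 2. Construction

By [Sh] X 2.1–2.2, dop means that there are $F^a_\theta$-saturated models $A\subseteq B\cap C$ with $B\downarrow_AC$, and a nonalgebraic type over the $F^a_\theta$-prime model over $BC$ which is orthogonal to $B$ and to $C$. This type does not fork over some small submodel $D$. Since the prime model is $F^a_\theta$-atomic, for each finite $a\subseteq D$ there is $E_a\subseteq BC$ such that
$$|E_a|<\theta\quad\text{and}\quad stp(a/E_a)\vdash tp(a/BC).\tag{$*$}$$

We may take $A,B,C$ to be small. Indeed, by $\kappa$-stability and $\kappa^{<\theta}=\kappa$, they have increasing chains of small $F^a_\theta$-saturated submodels $A_k,B_k,C_k$, $k<\theta$, with $A_k\subseteq B_k\cap C_k$, $B_k\downarrow_{A_{k+1}}A$, and all $E_a\subseteq B_0C_0$. Passing to the unions preserves saturation, independence, orthogonality and $(*)$.

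Let $p$ be the stationary type over $BCD$ parallel to the given type. Fix enumerations of $B,C,D$. A *copy* is a triple $(b,c,d)$ with the same type as $(B,C,D)$, and $p(b,c,d)$ is the corresponding conjugate of $p$. The next lemma passes to copies by automorphisms.

**2.1 Lemma.**

*(i) If $W\downarrow_ABC$ and $BX\downarrow_WCY$, then $tp(D/BC)\vdash tp(D/BCXY)$.*

*(ii) If $B\downarrow_ACY$ or $C\downarrow_ABY$, then $p\perp Y$.*

**Proof.** We first note the following. If $N$ is $F^a_\theta$-saturated, $|z|,|F|<\theta$, and $z\downarrow_HF$ for some $H\subseteq N$, then $stp(z/F)$ is realized in $N$. By local character we may assume $|H|<\theta$ and find $H\subseteq H'\subseteq N$ with $|H'|<\theta$ and $F\downarrow_{H'}N$. Any realization of $stp(z/H)$ in $N$ which is independent from $H'$ over $H$ is as required.

(i) Take finite tuples $a\subseteq D$, $z_1\subseteq BX$, $z_2\subseteq CY$, and let $a'$ realize $tp(a/BC)$. Write $E_a=E_1E_2$ with $E_1\subseteq B$ and $E_2\subseteq C$. It suffices to find an automorphism $\sigma$ which preserves strong types over $E_a$ and moves $z_1z_2$ into $BC$. For $(*)$ holds of both $a$ and $a'$, so $\sigma a$ and $\sigma a'$ then have the same type over $BC$. Hence $a$ and $a'$ have the same type over $z_1z_2$.

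By local character there is $w\subseteq W$ with $|w|<\theta$ and
$$z_1E_1\downarrow_wz_2E_2.$$
We apply the observation three times, each time renaming $w,z_1,z_2$ as their images, so that this relation persists. As $w\downarrow_AE_a$, we can move $w$ into $A$ over $E_a$. Next, with $H=wE_1$, we move $z_1$ into $B$ over $E_awz_2$. Finally, with $H=wE_2$, we move $z_2$ into $C$ over $E_awz_1$. The composite is $\sigma$.

(ii) Say $B\downarrow_ACY$. Part (i) with $W=A$ gives $Y\downarrow_{BC}D$. So $Y\downarrow_CBCD$, and Theorem 1.4(v) applies. $\square$

Next we define two trees of sequences of length $<\lambda$, ordered by extension. The tree $\eta$ consists of the sequences from $2\times\lambda$ that have only finitely many terms in $\{1\}\times\lambda$.

Fix a $\lambda^+,\lambda$-tree $t$. Order $P=t\times\lambda$ by letting $(\tau,\beta)<(\tau',\beta')$ if $\tau<\tau'$ and $\beta<\beta'$. Put $P_i=\{(\tau,\beta)\in P\mid\beta\ge i\}$. The *width* of a subset of $P$ is the supremum of the sizes of its finite sets of pairwise incomparable elements. The tree $\xi$ consists of the sequences
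$$s=(s_i,\gamma_i)_{i<\alpha}\in\prod_{i<\alpha}(P_i\times\lambda),\qquad\alpha<\lambda,$$
for which $\{s_i\mid i<\alpha\}$ has finite width. Both trees have power $\lambda$ and are closed under initial segments. Clearly $\eta$ has a branch of length $\lambda$.

**2.2 Lemma.** *The tree $\xi$ has no chain of power $\lambda$.*

**Proof.** The union of such a chain is a sequence $s$ of length $\lambda$. The set $\{s_i\mid i<\lambda\}$ has power $\lambda$, because $s_i\in P_i$. Its countable subsets have finite width. By the theorem $\lambda\to(\lambda,\omega)^2$ of [DM], it contains a chain of power $\lambda$. This projects to a chain of power $\lambda$ in $t$, a contradiction. $\square$

For $G\in\{\eta,\xi\}$ we build an increasing chain of models $M^\alpha=M^\alpha(G)$, $\alpha<\lambda$. We do so by listing small tuples, called *pieces*. The first piece is $A$. Stage $\alpha$ starts from $M^{<\alpha}=A\cup\bigcup_{\beta<\alpha}M^\beta$ and has three steps.

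1. For each $y\in G$ of length $\alpha$, add realizations $b_y$ of $tp(B/A)$ and $c_y$ of $tp(C/A)$. For each pair $x<y$ of nodes of length $<\alpha$, add a realization $a^\alpha_{xy}$ of the type $p_{xy}$ defined at an earlier stage. Each of these pieces is to realize the nonforking extension of its type to all earlier pieces.
2. For each pair $x<y$ with $y$ of length $\alpha$, add any $d_{xy}$ such that $(b_x,c_y,d_{xy})$ is a copy. Put $p_{xy}=p(b_x,c_y,d_{xy})$.
3. Add the terms of a construction of a primary model $M^\alpha$ over everything chosen so far.

The pieces $b_x,c_x$, $x\in G$, are independent over $A$, so step 2 is possible. Let $M(G)=\bigcup_{\alpha<\lambda}M^\alpha$. This is a $\kappa^+$-saturated model of power $\lambda$, and it contains a Morley sequence of length $\lambda$ in each $p_{xy}$.

Each piece after $A$ has a *support*, which is a small set of earlier pieces. The support of $b_y$ and of $c_y$ is $\{A\}$, that of $d_{xy}$ is $\{b_x,c_y\}$, and that of $a^\alpha_{xy}$ is $\{b_x,c_y,d_{xy}\}$. For a piece from step 3, we choose a support covering its isolating set.

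A set of pieces is *closed* if it contains $A$ and includes the support of each of its members. Unions and intersections of closed sets are closed, and every small subset of $M(G)$ is covered by a small closed set. Pieces at different places in the list count as different. When used as parameters, a set of pieces stands for its union.

**2.3 Lemma.**

*(i) $tp(d_{xy}/b_xc_y)$ implies the type of $d_{xy}$ over all earlier pieces.*

*(ii) If $U$ and $V$ are closed, then $U\downarrow_{U\cap V}V$.*

**Proof.** We prove both claims for the initial segments of the list by induction. Limit steps follow from finite character. Suppose the claims hold before the piece $a$.

Assume first that $a=d_{xy}$. Let $X$ consist of the earlier pieces other than $c_y$ and those of the form $d_{zy}$. Let $Y$ consist of $A$, $c_y$, the earlier pieces $d_{zy}$, and the corresponding $b_z$. These sets are closed, with $b_x\in X$ and $c_y\in Y$. Their intersection $W$ consists of $A$ and some $b_z$ with $z\ne x$. So $W\downarrow_Ab_xc_y$, and $X\downarrow_WY$ by induction. Lemma 2.1(i) gives (i).

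It follows that $a$, whatever its kind, is independent from the earlier pieces over its support. Let $U,V$ be closed sets of pieces up to $a$, with say $a\in U$, and obtain $U',V'$ by deleting $a$. Then $U'\downarrow_{U'\cap V'}V'$ and $a\downarrow_{U'}V'$, so $U\downarrow_{U'\cap V'}V'$. This is (ii) if $a\notin V$. If $a\in V$, move $a$ into the base. $\square$

Since $\eta$ does not depend on $t$, Theorem 1.1 reduces to the following statement. Its two halves occupy Chapters 3 and 4.

**2.4 Theorem.** *The models $M_0=M(\eta)$ and $M_1=M(\xi)$ satisfy $M_0\equiv^\lambda_tM_1$ and $M_0\not\cong M_1$.*

## 3. Equivalence

A *guide* is a sequence $g\in\prod_{i<\alpha}P_i$, $\alpha<\lambda$, whose range is a chain in $P$. Repetitions are allowed. We attach partial isomorphisms to guides, and $\exists$ will read a guide off the moves of $\forall$. Write $G_{\le\alpha}$ for the set of nodes of $G$ of length at most $\alpha$.

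**3.1 Lemma.** *To each guide $g$, say of length $\alpha$, one can assign an isomorphism $h_g:\eta_{\le\alpha}\to\xi_{\le\alpha}$, so that $g\subseteq g'$ implies $h_g\subseteq h_{g'}$.*

**Proof.** For a sequence $x$ from $2\times\lambda$, let $n(x)$ be the number of its terms in $\{1\}\times\lambda$, or $\omega$ if there are infinitely many. For $s\in\prod_{i<\beta}(P_i\times\lambda)$ with $\beta\le\alpha$, let $w_g(s)$ be the width of
$$\{s_i\mid i<\beta,\ s_i\ne g_i\}.$$
This depends only on $s$ and $g\restriction\beta$. The omitted terms form a chain, so $s\in\xi$ if and only if $w_g(s)$ is finite. We define $h_g$ by recursion on $\alpha$, keeping $w_g(h_g(x))=n(x)$. The root goes to the root.

Let $\alpha=\beta+1$ and let $s\in\xi$ have length $\beta$. Appending a term to $s$ raises $w_g$ by $0$ or $1$, and each case occurs $\lambda$ times. Indeed, the terms $(g_\beta,\gamma)$ give $0$. The terms $((\rho,\delta),\gamma)$, with $\rho$ the root of $t$ and $\delta$ large enough, give $1$, because $(\rho,\delta)$ is then incomparable with every $s_i$. The function $n$ behaves in the same way on $\eta$. So we can match the immediate successors of corresponding nodes.

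Let $\alpha$ be a limit. The earlier maps induce a bijection from the sequences of length $\alpha$ with all proper initial segments in $\eta$ to those with all proper initial segments in $\xi$. Both $n$ and $w_g$ are the suprema of their values on proper initial segments, so this bijection carries $n$ to $w_g$. Hence it matches the members of $\eta$ with the members of $\xi$. $\square$

**3.2 Lemma.** *To each guide $g$, say of length $\alpha$, one can assign an isomorphism $f_g:M^\alpha(\eta)\to M^\alpha(\xi)$, so that $g\subseteq g'$ implies $f_g\subseteq f_{g'}$.*

**Proof.** Write $h=h_g$. By recursion on $\alpha$ we find $f_g$ fixing $A$ and sending $b_y,c_y,d_{xy}$ to $b_{h(y)},c_{h(y)},d_{h(x)h(y)}$. The identity on $A$ and the maps $f_{g\restriction\beta}$, $\beta<\alpha$, together give an isomorphism $M^{<\alpha}(\eta)\to M^{<\alpha}(\xi)$.

The pieces of step 1 on the two sides are independent realizations of corresponding stationary types, so the map extends to them according to $h$. It extends to the pieces $d_{xy}$ of step 2, one at a time, by Lemma 2.3(i), because $(b_{h(x)},c_{h(y)},d_{h(x)h(y)})$ is also a copy. Theorem 1.4(i) then extends it through step 3. $\square$

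**3.3 Theorem.** $M_0\equiv^\lambda_tM_1$.

**Proof.** Player $\exists$ builds an increasing sequence of guides. Suppose $\forall$ plays the node $\tau$ and fewer than $\lambda$ elements. Fewer than $\lambda$ rounds have passed. So she can choose $\alpha<\lambda$, greater than the length of the union of her earlier guides, such that his elements lie in $M^\alpha(\eta)$ or $M^\alpha(\xi)$. She extends that union to length $\alpha$ by repeating $(\tau,\alpha)$. The result $g$ is a guide, since both $\tau$ and $\alpha$ increase during the play. She answers according to $f_g$, which extends all the maps she has used before. Thus she can always move. $\square$

## 4. Nonisomorphism

In this chapter, pieces, stages and the types $p_{xy}$ belong to the construction of $M_1$. Call a stationary type over a small subset of $M_1$ *large* if it has a Morley sequence of length $\lambda$ in $M_1$.

**4.1 Lemma.** *Let $r$ be a stationary type over a small subset of $M_1$. If $r$ is orthogonal to $A$ and to every $p_{xy}$, then $r$ is orthogonal to every large type $q$.*

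**Proof.** Choose a closed set $Z$ of power $\le2^\kappa$, covering the domains of $q$ and $r$, such that for every $\alpha$ the set $Z^\alpha$ of its pieces listed by the end of stage $\alpha$ forms a $\kappa^+$-saturated model. To get $Z$, close off $\kappa^+$ times under supports and the following operation. Given a small set $E$ of pieces, take the first stage by whose end they are all listed, and add pieces listed by then so as to realize all 1-types over $E$.

Let $e$ be any realization of $r|Z$. We show by induction on $\alpha$ that $e\downarrow_ZM^\alpha$. The induction hypothesis gives $e\downarrow_ZM^{<\alpha}$.

Let $a\notin Z$ be a piece from step 1 of stage $\alpha$, and let $U$ be the set of earlier pieces. Lemma 2.3(ii), applied to $U\cup\{a\}$ and $U\cup Z$, gives $a\downarrow_UZ$. So $tp(a/UZ)$ is a nonforking extension of a type over $A$ or of some $p_{xy}$, and is orthogonal to $r$. Thus $e\downarrow_ZU$ implies $e\downarrow_ZUa$. For $a\in Z$ this implication is trivial. Hence $e\downarrow_ZX$, where $X$ is the set reached after step 1.

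Lemma 2.3(ii) also gives $Z\downarrow_{Z^\alpha}M^\alpha$, so $eZ\downarrow_{Z^\alpha}X$. By Lemma 2.3(i), steps 2 and 3 together form a construction over $X$. As $Z^\alpha$ is closed, Theorem 1.4(ii) shows that every finite tuple from $M^\alpha$ has an isolated type over $XZ^\alpha$. Now Theorem 1.4(iii) gives $eZ\downarrow_{Z^\alpha}M^\alpha$, which completes the induction.

So every realization of $r|Z$ is independent from $M_1$ over $Z$. Since $|Z|<\lambda$, Theorem 1.4(vi) shows that $q|Z$ is realized in $M_1$. By Theorem 1.4(iv), $r\perp q$. $\square$

**4.2 Corollary.** *Suppose $x,y\in\xi$, $d\subseteq M_1$, and $(b_x,c_y,d)$ is a copy. If $r=p(b_x,c_y,d)$ is nonorthogonal to a large type, then $x<y$.*

**Proof.** We have $r\perp A$, so by Lemma 4.1 there are $u<v$ with $r\not\perp p_{uv}$. If $u\ne x$, then $b_x\downarrow_Ac_yb_uc_vd_{uv}$ by Lemma 2.3(ii), and Lemma 2.1(ii) gives $r\perp p_{uv}$. Hence $u=x$. Symmetrically $v=y$. $\square$

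Suppose now, towards a contradiction, that $M_0$ embeds elementarily in $M_1$. Fix a branch of $\eta$ of length $\lambda$. Let $A'$, $b'_i$, $c'_i$ and $d'_{ij}$, $i<j<\lambda$, be the images of $A$ and of the pieces of $M_0$ indexed along this branch. The tuples $b'_i,c'_i$ are independent over $A'$, and each type $q_{ij}=p(b'_i,c'_j,d'_{ij})$ is large.

Cover $b'_ic'_i$ by a small closed set $U_i$. After keeping $\lambda$ of the indices and renumbering them in order, we have the following.

(a) There is $W$ with $U_i\cap U_j=W$ for all $i<j$. Hence $U_i\downarrow_WU_j$.

(b) $W\downarrow_{A'}b'_ic'_j$ for all $i<j$.

(c) Let $\bar u_i$ list $b'_i$, $c'_i$ and then the pieces in $U_i\setminus W$. All $\bar u_i$ have the same strong type over $W$. They are divided into pieces in the same way, with the $b$-pieces in the same positions and the $c$-pieces in the same positions.

Here (a) is the $\Delta$-system lemma ([Ku] II 1.6), which applies because $\lambda$ is regular and $\mu^\kappa<\lambda$ for $\mu<\lambda$. Item (b) comes from Theorem 1.4(vi). For (c), there are at most $2^\kappa<\lambda$ possibilities. By (a), (c) and the stationarity of strong types, $tp(\bar u_i\bar u_j)$ is the same for all $i<j$.

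**4.3 Lemma.** *There are $x<y$ in $\xi$ such that $q_{01}\not\perp p_{xy}$, one of $b_x,c_y$ lies in $U_0\setminus W$, and the other lies in $U_1\setminus W$.*

**Proof.** Let $K$ be a closed set disjoint from $U_0\setminus W$. Then $U_0\downarrow_WU_1K$ by Lemma 2.3(ii). With (b) this gives $b'_0\downarrow_{A'}c'_1K$, so $q_{01}\perp K$ by Lemma 2.1(ii). The same conclusion holds if $K$ is disjoint from $U_1\setminus W$.

In particular $q_{01}\perp A$. Since $q_{01}$ is large and not orthogonal to itself, Lemma 4.1 gives $x<y$ with $q_{01}\not\perp p_{xy}$. So the closed set $K=\{A,b_x,c_y,d_{xy}\}$ meets both $U_0\setminus W$ and $U_1\setminus W$. Therefore neither $U_0$ nor $U_1$ includes $K$, and so neither contains $d_{xy}$. As $A\in W$, the lemma follows. $\square$

**4.4 Theorem.** *There is no elementary embedding of $M_0$ into $M_1$. In particular $M_0\not\cong M_1$.*

**Proof.** We continue under the assumption above, with $x,y$ from Lemma 4.3. Let $b_{x_i}$ and $c_{y_i}$ be the pieces of $\bar u_i$ in the positions which $b_x$ and $c_y$ occupy in their respective tuples. The nodes $x_i$ are distinct by (a).

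Fix $i<j$ and an automorphism $\sigma$ sending $\bar u_0\bar u_1$ to $\bar u_i\bar u_j$. By (a), (b) and Lemma 2.1(i),
$$tp(d'_{ij}/b'_ic'_j)\vdash tp(d'_{ij}/U_iU_j).$$
So after composing with an automorphism over $U_iU_j$, we have $\sigma(d'_{01})=d'_{ij}$. Since $M_1$ is $\kappa^+$-saturated, a further automorphism over $U_iU_jd'_{ij}$ ensures $\sigma(d_{xy})\subseteq M_1$. Then $\sigma(p_{xy})$ is nonorthogonal to the large type $\sigma(q_{01})=q_{ij}$, and Corollary 4.2 applies.

If $b_x\in U_0$, we obtain $x_i<y_j$ for all $i<j$. If $b_x\in U_1$, we obtain $x_j<y_i$ for all $i<j$. In either case any two of the nodes $x_i$, $0<i<\lambda$, have a common upper bound in the tree $\xi$, and so are comparable. This contradicts Lemma 2.2. $\square$

Theorems 3.3 and 4.4 establish Theorem 2.4, and with it Theorem 1.1.

**4.5 Remark.** The proof gives slightly more than Theorem 1.1 asks. The models are $\kappa^+$-saturated, $M_0$ does not even embed elementarily in $M_1$, and the regularity of $\kappa$ is not used.

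## References

[DM] B. Dushnik and E. W. Miller, Partially ordered sets, Amer. J. Math. 63, 1941, 600–610.

[HS] T. Hyttinen and S. Shelah, Constructing strongly equivalent nonisomorphic models for unsuperstable theories, Part C, J. Symbolic Logic 64, 1999, 634–642; arXiv:math/9709229.

[HT] T. Hyttinen and H. Tuuri, Constructing strongly equivalent nonisomorphic models for unstable theories, Ann. Pure Appl. Logic 52, 1991, 203–248.

[Ku] K. Kunen, Set Theory: An Introduction to Independence Proofs, North-Holland, Amsterdam, 1980.

[Mo] M. Moreno, The isomorphism relation of theories with S-DOP in generalized Baire spaces, arXiv:1803.08070.

[Sh] S. Shelah, Classification Theory, 2nd revised edition, Stud. Logic Found. Math. 92, North-Holland, Amsterdam, 1990.

[Va] S. Vasey, Shelah's eventual categoricity conjecture in universal classes. Part II, arXiv:1602.02633.
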